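\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\GH}{\textup{(GH$_\varepsilon$)}}

\title[The exact range for uniformized measures]{The exact range of doubling and Poincar\'e inequalities for uniformized measures, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a proper geodesic space with a uniformly locally doubling measure $\mu$, and let $b$ be a distance function or a Busemann function. Deform the metric by $e^{-\e b}$ and the measure by $e^{-\beta b}$. For Gromov hyperbolic $X$ we prove that the deformed measure is doubling if and only if $e^{-\e b}$ satisfies the Gehring--Hayman inequality and $\beta>h$, where $h$ is an explicit growth rate independent of $\e$. A weak $p$-Poincar\'e inequality holds if and only if, in addition, $\mu$ supports a uniformly local one. Neither rough starlikeness nor a group action is assumed. This turns sufficient conditions of Bj\"orn--Bj\"orn--Shanmugalingam and Butler into necessary and sufficient ones. Conversely, for arbitrary $X$, a weak $p$-Poincar\'e inequality with $\beta>h+\e p$ forces $X$ to be Gromov hyperbolic. The bound $h+\e p$ is sharp, and it may be included exactly when $p>1$.
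\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Throughout, $(X,d)$ is an unbounded proper geodesic metric space. We write $|xy|=d(x,y)$, and $B(x,r)$ is an open ball. The Borel measure $\mu$ is positive and finite on balls and is \emph{uniformly locally doubling}:
\[
\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))\qquad(x\in X,\ 0<r\le R_0).
\]
We fix a \emph{height function} $b:X\to\R$, that is, a pointwise limit of functions $d(\cdot,z_n)+s_n$ with $z_n\in X$ and $s_n\in\R$. Distance functions and Busemann functions, plus arbitrary constants, are examples. For $\e>0$ and $\beta\in\R$ put
\[
\rho=e^{-\e b},\qquad \ell_\e(\gamma)=\int_\gamma\rho\,ds,\qquad d_\e(x,y)=\inf_\gamma\ell_\e(\gamma),\qquad d\mu_\beta=e^{-\beta b}\,d\mu,
\]
where the infimum is over rectifiable curves from $x$ to $y$. Let $X_\e=(X,d_\e)$. We extend $\mu_\beta$ by zero to the completion $\bar X_\e$. The \emph{Gehring--Hayman condition} is:
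\begin{itemize}
\item[\GH] there is $M$ such that $\ell_\e(\gamma)\le M d_\e(x,y)$ for all $x,y$ and all $d$-geodesics $\gamma$ from $x$ to $y$.
\end{itemize}
If $X$ is $\delta$-hyperbolic, it holds for $0<\e\le\e_0(\delta)$ by Bonk--Heinonen--Koskela \cite[Theorem 5.1]{BHK}.

Let $\nu$ be a measure on a metric space, positive and finite on balls. It is \emph{doubling} if $\nu(2B)\le C\nu(B)$ for all balls $B$. For $1\le p<\infty$, it supports a \emph{$p$-Poincar\'e inequality with dilation $\lambda\ge1$} if
\begin{equation}\label{PI}
\fint_B|u-u_B|\,d\nu\le C_P\,r\Big(\fint_{\lambda B}g^p\,d\nu\Big)^{1/p}
\end{equation}
for every ball $B$ of radius $r$, every $u$ integrable on balls and every upper gradient $g$ of $u$. Finiteness on balls is part of both definitions. A \emph{weak} $p$-Poincar\'e inequality means \eqref{PI} with some $\lambda>1$. For a doubling measure the dilation can always be increased, so there the requirement $\lambda>1$ is no restriction. A \emph{uniformly local} $p$-Poincar\'e inequality means \eqref{PI} with some $\lambda\ge1$ for all $r$ up to a fixed bound.

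\subsection{Previous results}
The best general results that I know assume that $X$ is Gromov hyperbolic and \emph{roughly starlike}: every point lies within a fixed distance of a geodesic ray or line issuing from the base point of $b$.

Bj\"orn, Bj\"orn and Shanmugalingam \cite[Theorem 1.1]{BBS} treat $b=d(\cdot,o)$ and $\e\le\e_0(\delta)$. They prove that if
\begin{equation}\label{BBSbound}
\beta>\frac{17\log C_\mu}{3R_0},
\end{equation}
then $\mu_\beta$ is doubling, and a uniformly local $p$-Poincar\'e inequality for $\mu$ gives a global one for $\mu_\beta$.

Butler \cite[Theorems 1.2 and 1.3]{But} extends this to Busemann functions and to all $\e$ satisfying \GH, for $\beta\ge\beta_0(R_0,C_\mu)$. He also shows that the Poincar\'e inequality transfers whenever $\mu_\beta$ is doubling. If a discrete group acts cocompactly by $\mu$-preserving isometries, he proves doubling for all $\beta$ above the volume entropy $h_X$. He shows that this is sharp for distance functions on cocompact negatively curved manifolds \cite[Theorem 1.4, Proposition 3.9, Remark 3.10]{But}.

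Optimal ranges are also known for regular trees \cite{BBGS} and hyperbolic fillings \cite{BBS2}. Rogovin, Shibahara and Zhou \cite{RSZ} relate \GH\ to the uniformity of $X_\e$.

\subsection{New results}
Call $x$ an \emph{ancestor} of $y$ if $b(y)-b(x)=|xy|$. For $E\subset X$ and an integer $n\ge0$ let
\[
\Phi_n(E)=\{y: y\text{ has an ancestor }x\in E\text{ with }|xy|=n\},\qquad N(E)=\bigcup_{x\in E}B(x,1).
\]
Put $m(x)=\mu(B(x,1))$ and
\begin{equation}\label{defh}
S_n(x)=N\big(\Phi_n(B(x,1))\big),\qquad G(n)=\sup_{x\in X}\frac{\mu(S_n(x))}{m(x)},\qquad h=\lim_{n\to\infty}\frac{\log G(n)}n .
\end{equation}
The limit exists and is finite (Lemma \ref{flow}). We call $h$ the \emph{conical entropy} of $(X,\mu,b)$. It does not involve $\e$.

In Theorems \ref{A} and \ref{B}, the numbers $\e>0$, $\beta\in\R$ and $1\le p<\infty$ are arbitrary, and $Y$ is either $X_\e$ or $\bar X_\e$.

\begin{mainthm}\label{A}
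Let $X$ be Gromov $\delta$-hyperbolic.
\begin{enumerate}
\item[(a)] $\mu_\beta$ is doubling on $Y$ if and only if \GH\ holds and $\beta>h$.
\item[(b)] $(Y,\mu_\beta)$ supports a weak $p$-Poincar\'e inequality if and only if \GH\ holds, $\beta>h$, and $(X,\mu)$ supports a uniformly local $p$-Poincar\'e inequality.
\end{enumerate}
The doubling constant depends only on $\delta,\e,M,\beta,R_0,C_\mu$ and an upper bound for $\sum_n e^{-\beta n}G(n)$. The Poincar\'e constants depend only on these, on $p$, and on the radius and constants of the local inequality.
\end{mainthm}

So rough starlikeness is superfluous, the Gehring--Hayman condition is necessary, and the endpoint $\beta=h$ always fails. The next theorem determines the exponents for which hyperbolicity itself is necessary.

\begin{mainthm}\label{B}
Do not assume that $X$ is hyperbolic.
\begin{enumerate}
\item[(a)] If $(Y,\mu_\beta)$ supports a weak $p$-Poincar\'e inequality, then $\mu_\beta$ is doubling on $Y$. If $\mu_\beta$ is doubling on $Y$, then $\beta>h$.
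\item[(b)] Suppose that $\beta>h+\e p$, or that $p>1$ and $\beta=h+\e p$. If $(Y,\mu_\beta)$ supports a weak $p$-Poincar\'e inequality, then $X$ is Gromov hyperbolic and \GH\ holds.
\item[(c)] There is a triple $(X,\mu,b)$ with $X$ not hyperbolic such that $(Y,\mu_\beta)$ supports a weak $p$-Poincar\'e inequality for every $(\e,\beta,p)$ with $\beta>h$ that is not covered by \textup{(b)}.
\end{enumerate}
\end{mainthm}

Theorems \ref{A} and \ref{B}, with \cite[Theorem 5.1]{BHK}, immediately give an analytic characterization of hyperbolicity.

\begin{maincor}\label{C}
Suppose that $(X,\mu)$ supports a uniformly local $p$-Poincar\'e inequality, and fix $\beta>h$. Then $X$ is Gromov hyperbolic if and only if $(X_\e,\mu_\beta)$ supports a weak $p$-Poincar\'e inequality for some $0<\e<(\beta-h)/p$.
\end{maincor}

Finally we compare $h$ with the uniform volume entropy
\[
H=\limsup_{n\to\infty}\frac1n\log\sup_{x\in X}\frac{\mu(B(x,n))}{m(x)}.
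\]

\begin{mainthm}\label{D}
\begin{enumerate}
\item[(a)] Always $h\le H\le\beta_1:=\dfrac{12\log C_\mu}{5R_0}$, and $G(n)\le C(R_0,C_\mu)e^{\beta_1n}$.
\item[(b)] If $X$ is hyperbolic and $0<\inf m\le\sup m<\infty$, then $h=H$ for every height function $b$.
\end{enumerate}
\end{mainthm}

Part (a) lowers the coefficient $17/3$ in \eqref{BBSbound} to $12/5$. No coefficient below $1$ is possible (Example \ref{line}); I do not determine the best one. By (b), the threshold is exactly $h_X$ for every $b$ whenever a group, discrete or not, acts cocompactly by $\mu$-preserving isometries. In general $h_X$ is not the threshold (Example \ref{tree}).

\subsection{Related ideas}
Theorem \ref{A}(a) is analogous to the description of admissible powers of a distance function by Assouad dimension or codimension \cite{DILTV,LO}. A bound on the mass of descendants also appears in the quasi-flow measures of \cite{MSV}, where Poincar\'e inequalities are proved for the undeformed metric. Ideas borrowed in the proofs are credited where they occur. Apart from elementary facts on upper gradients \cite{HKST} and power weights, the only outside result used for Theorems \ref{A}, \ref{B} and \ref{D} is the Keith--Zhong theorem. It is needed only for the endpoint in Theorem \ref{B}(b).

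\section{Preliminaries}

We write $\nu=\mu_\beta$ and $w(x)=\nu(B(x,1))$. Since $b$ is $1$-Lipschitz, $w(x)\asymp e^{-\beta b(x)}m(x)$. Constants implicit in $\lesssim$ and $\asymp$ never depend on variable points, radii, functions or indices. A set is $r$-separated if its distinct points have distance at least $r$.

\begin{lem}\label{growth}
For $t\ge R_0/4$ we have $\mu(B(x,t+5R_0/4))\le C_\mu^3\,\mu(B(x,t))$.
\end{lem}

\begin{proof}
Let $c=R_0/4$, and let $\{x_i\}$ be a maximal $2c$-separated subset of the closed ball $\bar B(x,t-c)$. The balls $B(x_i,c)$ are disjoint and lie in $B(x,t)$. Since $X$ is geodesic, each point of $B(x,t+5c)$ is within $6c$ of $\bar B(x,t-c)$, and so lies in some $B(x_i,8c)$. Now sum the inequalities $\mu(B(x_i,8c))\le C_\mu^3\mu(B(x_i,c))$.
\end{proof}

Hence $\mu$ and $\nu$ are doubling on $d$-balls up to any fixed radius. In particular, for fixed $0<r\le R$ and $|xy|\le R$, we have $\mu(B(y,r))\asymp m(x)$ and $\nu(B(y,r))\asymp w(x)$. Also, an $r$-separated set has boundedly many points in each ball of radius $R$. We refer to these facts as \emph{local doubling}.

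Put
\[
\sigma=\rho/\e,\qquad \sigma^*=\sup\sigma\in(0,\infty].
\]
The function $\sigma$ replaces the distance to $\bar X_\e\setminus X$, which is used in \cite{BBS,But}. This replacement is what removes rough starlikeness.

The ancestor relation is transitive. If $x$ is an ancestor of $y$, then $b$ increases at unit speed along every geodesic from $x$ to $y$.

\begin{lem}\label{anc}
Either $\sigma^*=\infty$, or $b=d(\cdot,o)+\mathrm{const}$ for some $o\in X$. In the latter case $\sigma^*$ is attained only at $o$. For each $y\in X$ and each finite $s\in[\sigma(y),\sigma^*]$, the point $y$ has an ancestor $y'$ with $\sigma(y')=s$.
\end{lem}

\begin{proof}
Write $b=\lim(d(\cdot,z_n)+s_n)$. The convergence is locally uniform. If $(z_n)$ has a bounded subsequence, then $b=d(\cdot,o)+\mathrm{const}$, and we use a geodesic from $y$ to $o$. Otherwise $|yz_n|\to\infty$. Given $t\ge0$, take the point at distance $t$ from $y$ on a geodesic to $z_n$. A subsequential limit $y'$ of these points satisfies $|yy'|=t$ and $b(y')=b(y)-t$.
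\end{proof}

Define
\[
(x|y)_b=\tfrac12\big(b(x)+b(y)-|xy|\big),\qquad Q(x,y)=\e^{-1}e^{-\e(x|y)_b}=\sqrt{\sigma(x)\sigma(y)}\,e^{\e|xy|/2}.
\]
We have $\inf b\le(x|y)_b\le\min\{b(x),b(y)\}$.

\begin{lem}\label{basic}
For all $x,y\in X$:
\begin{enumerate}
\item[(a)] $d_\e(x,y)\ge\sigma(x)(1-e^{-\e|xy|})$.
\item[(b)] Every geodesic $\gamma$ from $x$ to $y$ satisfies $\ell_\e(\gamma)\le\sigma(x)(e^{\e|xy|}-1)$ and $\ell_\e(\gamma)\le2Q(x,y)$.
\item[(c)] $|\sigma(x)-\sigma(y)|\le d_\e(x,y)$. If $x$ is an ancestor of $y$, then $d_\e(x,y)=\sigma(x)-\sigma(y)<\sigma(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Along a unit speed curve $\gamma$ starting at $x$ we have $e^{-\e t}\rho(x)\le\rho(\gamma(t))\le e^{\e t}\rho(x)$. Integration gives (a) and the first bound in (b). On a geodesic,
\[
b(\gamma(t))\ge\max\{b(x)-t,\ b(y)-|xy|+t\}=(x|y)_b+|t-t_0|,\qquad t_0=b(x)-(x|y)_b,
\]
which gives the second bound. Since $\sigma(y)\ge e^{-\e|xy|}\sigma(x)$, part (a) gives $\sigma(x)-\sigma(y)\le d_\e(x,y)$. If $x$ is an ancestor of $y$, a geodesic from $x$ to $y$ has $\ell_\e$-length exactly $\sigma(x)-\sigma(y)$.
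\end{proof}

Write $B_\e$ for balls in $X_\e$. Lemma \ref{basic} gives
\begin{equation}\label{incl1}
B_\e\big(x,(1-e^{-\e t})\sigma(x)\big)\subset B(x,t)\subset B_\e\big(x,(e^{\e t}-1)\sigma(x)\big)\qquad(t>0),
\end{equation}
and therefore
\begin{equation}\label{incl2}
B\Big(x,\frac r{2\rho(x)}\Big)\subset B_\e(x,r)\subset B\Big(x,\frac{2r}{\rho(x)}\Big)\qquad\big(0<r\le\sigma(x)/2\big).
\end{equation}
Thus $d$ and $d_\e$ give the same topology, and $X$ is open in $\bar X_\e$. Arc length in $X_\e$ is $\rho\,ds$. So $g$ is an upper gradient of $u$ in $X_\e$ if and only if $\rho g$ is one in $X$.

A ball of radius $r$ in $\bar X_\e$ lies between two balls of radii $r/2$ and $2r$ with a common center in $X$. Also $\nu(\bar X_\e\setminus X)=0$. Hence $\nu$ is doubling on $X_\e$ if and only if it is doubling on $\bar X_\e$, and we simply say that \emph{$\nu$ is doubling}. In that case a weak $p$-Poincar\'e inequality passes from $X_\e$ to $\bar X_\e$, because upper gradients restrict to upper gradients.

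\section{Conical entropy and the necessity of $\beta>h$}

Hyperbolicity is not used in this section.

\begin{lem}\label{flow}
There is $C_1=C_1(R_0,C_\mu)$ such that for all $E\subset X$, $x\in X$ and $j,n\ge0$,
\begin{align}
\mu\big(N(\Phi_n(E))\big)&\le C_1G(n)\,\mu(N(E)),\label{cover}\\
\mu(S_{j+n}(x))&\le C_1G(n)\,\mu(S_j(x)).\label{submult}
\end{align}
The limit in \eqref{defh} exists, is finite, and equals $\inf_{n\ge1}\frac1n\log(C_1G(n))$.
\end{lem}

\begin{proof}
Since $S_n(x)\subset B(x,n+2)$, each $G(n)$ is finite. Let $\{x_i\}$ be a maximal $1$-separated subset of $E$. Then $N(\Phi_n(E))\subset\bigcup_iS_n(x_i)$, and
\[
\sum_im(x_i)\le C_1\sum_i\mu(B(x_i,\tfrac12))\le C_1\mu(N(E)).
\]
This proves \eqref{cover}. Since $\Phi_{j+n}(E)\subset\Phi_n(\Phi_j(E))$, \eqref{submult} follows. So $\log(C_1G(n))$ is subadditive, and Fekete's lemma gives the limit and the formula.

By Lemma \ref{anc} and unboundedness, for each $n$ some point $y$ has an ancestor $x$ with $|xy|=n$. Then $B(y,1)\subset S_n(x)$. By local doubling,
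\begin{equation}\label{lowerG}
G(n)\ge m(y)/m(x)\ge C^{-n},
\end{equation}
so $h>-\infty$.
\end{proof}

\begin{lem}\label{W}
If $\nu$ is doubling, then for every $L>0$ there is $C_L$ with
\begin{equation}\label{Wcond}
\nu\big(B_\e(x,L\sigma(x))\big)\le C_L\,w(x)\qquad(x\in X).
\end{equation}
Conversely, if \eqref{Wcond} holds for $L=5$, then $\nu$ is doubling.
\end{lem}

\begin{proof}
The first claim follows from \eqref{incl1} with $t=1$. For the converse, fix $x\in X$ and $r>0$. If $r\le\sigma(x)/4$, then \eqref{incl2} and local doubling give $\nu(B_\e(x,2r))\lesssim\nu(B_\e(x,r))$.

Let $r>\sigma(x)/4$. Choose an ancestor $z$ of $x$ with $\sigma(z)=\min\{\sigma(x)+r/2,\sigma^*\}$. Then $d_\e(x,z)\le r/2$ and $\sigma(z)\le9r/2$. So $B_\e(z,\sigma(z)/9)\subset B_\e(x,r)$, and \eqref{incl2} gives $\nu(B_\e(x,r))\gtrsim w(z)$.

We also have $B_\e(x,2r)\subset B_\e(z,5\sigma(z))$. Indeed, either $\sigma(z)\ge r/2$, or $z=o$ and $B_\e(z,\sigma(z))=X$. Hence $\nu(B_\e(x,2r))\le C_5w(z)$.
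\end{proof}

The next proof passes from uniform summability to exponential decay, as in Datko's theorem on operator semigroups \cite{Dat}.

\begin{prop}\label{nec}
If $\nu$ is doubling, then $\beta>h$.
\end{prop}

\begin{proof}
Put $a_n(x)=e^{-\beta n}\mu(S_n(x))/m(x)$. On $S_n(x)$ we have $|b-b(x)-n|<2$. So $a_n(x)\asymp\nu(S_n(x))/w(x)$, and for fixed $x$ each point lies in at most four of the sets $S_n(x)$. By Lemma \ref{basic}, all these sets lie in $B_\e(x,3e^{2\e}\sigma(x))$. Thus \eqref{Wcond} gives a constant $A$ with
\[
\sum_{n\ge0}a_n(x)\le A\qquad(x\in X).
\]
In particular $e^{-\beta n}G(n)\le A$ for all $n$. By \eqref{submult}, $a_n(x)\le C_1A\,a_j(x)$ for $0\le j\le n$. Summing over $j$ gives $(n+1)a_n(x)\le C_1A^2$. Hence $C_1G(n)<e^{\beta n}$ for large $n$, and the infimum formula in Lemma \ref{flow} gives $h<\beta$.
\end{proof}

\section{Hyperbolicity and the Gehring--Hayman condition}

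We use the four-point definition of $\delta$-hyperbolicity:
\begin{equation}\label{4pt}
|xy|+|zv|\le\max\{|xz|+|yv|,\ |xv|+|yz|\}+2\delta\qquad(x,y,z,v\in X).
\end{equation}
For geodesic spaces this is quantitatively equivalent to thinness of triangles. Taking $v=z_n$ and passing to the limit gives
\begin{equation}\label{bhyp}
(x|y)_b\ge\min\{(x|z)_b,(z|y)_b\}-\delta.
\end{equation}
Let $x'$ and $y'$ be ancestors of $x$ and $y$ with $b(x')=b(y')=l$. Then $(x'|x)_b=(y|y')_b=l$ and $(x'|y')_b=l-|x'y'|/2$. So, in a $\delta$-hyperbolic space, two applications of \eqref{bhyp} give
\begin{equation}\label{merge}
|x'y'|\le2\max\{0,\ l-(x|y)_b\}+4\delta .
\end{equation}

We now express the two geometric hypotheses by one condition. It is modelled on the description of uniform spaces by bounds on the quasihyperbolic distance; see \cite[Chapter 2]{BHK}.
\begin{itemize}
\item[(U)] There is $D$ such that $b(x)=b(y)$ and $d_\e(x,y)\le3\sigma(x)$ imply $|xy|\le D$.
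\end{itemize}

\begin{prop}\label{U}
The following are quantitatively equivalent.
\begin{enumerate}
\item[(i)] $X$ is Gromov hyperbolic and \GH\ holds.
\item[(ii)] Condition \textup{(U)} holds.
\item[(iii)] $Q(x,y)\le C\,P(x,y)$ for all $x,y$, where $P(x,y)=\max\{d_\e(x,y),\sigma(x),\sigma(y)\}$.
\end{enumerate}
When they hold, for each $L\ge1$ there is $D_L$ such that
\begin{equation}\label{top}
\{y\in B_\e(x,L\sigma(x)):b(y)\le b(x)+1\}\subset B(x,D_L)\qquad(x\in X).
\end{equation}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Let $x,y$ be as in (U), with $|xy|\ge1$. Let $z$ be the midpoint of a geodesic $\gamma$ from $x$ to $y$. Then $(x|z)_b=(z|y)_b=\frac12(b(z)+(x|y)_b)$, so \eqref{bhyp} gives $b(z)\le(x|y)_b+2\delta$. Integrating over a unit subarc containing $z$, we get
\[
3M\sigma(x)\ge\ell_\e(\gamma)\ge e^{-\e}\rho(z)\ge\e e^{-\e(1+2\delta)}\sigma(x)e^{\e|xy|/2}.
\]
This bounds $|xy|$.

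(ii)$\Rightarrow$(iii). Choose ancestors $x'$, $y'$ of $x$, $y$ with $\sigma(x')=\sigma(y')=\min\{P(x,y),\sigma^*\}$. Either $x'=y'=o$, or $d_\e(x',y')\le3P(x,y)=3\sigma(x')$. In both cases $|x'y'|\le D$. So $|xy|\le b(x)+b(y)-2b(x')+D$, that is, $Q(x,y)\le e^{\e D/2}\sigma(x')\le e^{\e D/2}P(x,y)$.

(iii)$\Rightarrow$(i). The function $P$ satisfies the triangle inequality, and $P\le2Q$ by Lemma \ref{basic}. Hence $Q(x,y)\le K\max\{Q(x,z),Q(z,y)\}$ with $K=4C$.

To prove \eqref{4pt}, we may assume by symmetry that $Q(x,z)$ is the least of $Q(x,z)$, $Q(x,v)$, $Q(y,z)$, $Q(y,v)$. Then $Q(x,y)\le KQ(y,z)$ and $Q(z,v)\le KQ(x,v)$. Multiplying and cancelling the factors $\sqrt\sigma$ gives \eqref{4pt} with $\delta=2\e^{-1}\log K$.

Now let $\gamma$ be a geodesic from $x$ to $y$. If $|xy|\le1$, Lemma \ref{basic}(a),(b) gives $\ell_\e(\gamma)\le e^\e d_\e(x,y)$. If $|xy|\ge1$, Lemma \ref{basic}(a) gives $P(x,y)\le d_\e(x,y)/(1-e^{-\e})$, and so $\ell_\e(\gamma)\le2Q(x,y)\lesssim d_\e(x,y)$. This proves \GH.

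Finally, for $y$ in the left side of \eqref{top}, (iii) gives
\[
\sigma(x)e^{\e(|xy|-1)/2}\le Q(x,y)\le C(L+1)\sigma(x),
\]
which bounds $|xy|$.
\end{proof}

\begin{prop}\label{GHnec}
If $X$ is $\delta$-hyperbolic and $\nu$ is doubling, then \textup{(U)} holds.
\end{prop}

\begin{proof}
Let $x,y$ be as in (U). Join them by a curve of $\ell_\e$-length less than $4\sigma(x)$. Choose points $x=x_0,\dots,x_k=y$ on it with $|x_ix_{i+1}|\le1$. Since $\sigma(x_i)\le5\sigma(x)$, there are ancestors $x_i'$ of $x_i$ with $\sigma(x_i')=\min\{5\sigma(x),\sigma^*\}$. They all lie in $B_\e(x,9\sigma(x))$. If $l$ is their common height, then $(x_i|x_{i+1})_b\ge l-\frac12$. So \eqref{merge} gives $|x_i'x_{i+1}'|\le1+4\delta$.

Put $\Delta=2+4\delta$. For each integer $j$ with $0\le j\le|x_0'x_k'|/\Delta$, select the first $x_i'$ with $|x_0'x_i'|\ge j\Delta$. It satisfies $|x_0'x_i'|\le(j+1)\Delta-1$, so the selected points are $1$-separated for $d$. By Lemma \ref{basic}(a) they are $(1-e^{-\e})\sigma(x)$-separated for $d_\e$. They lie in $B_\e(x,9\sigma(x))$ and $\nu$ is doubling, so their number is bounded. This bounds $|x_0'x_k'|$. Since $|xx_0'|$ and $|yx_k'|$ are at most $\e^{-1}\log5$, it also bounds $|xy|$.
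\end{proof}

\section{The doubling theorem}

For $x\in X$, $L\ge1$ and $n\ge0$ put
\[
A_n(x,L)=\{y\in B_\e(x,L\sigma(x)):n\le b(y)-b(x)\le n+1\}.
\]

\begin{lem}\label{layer}
Suppose that \textup{(U)} holds, or that $\nu$ is doubling. Then for each $L\ge1$ there is $C_L'$ with
\[
\nu(A_n(x,L))\le C_L'\,e^{-\beta n}G(n)\,w(x)\qquad(x\in X,\ n\ge0).
\]
\end{lem}

\begin{proof}
Let $E=A_0(x,L+1)$. A point $y\in A_n(x,L)$ has an ancestor $y'$ with $|yy'|=n$, and $d_\e(y,y')<\sigma(y')\le\sigma(x)$. So $y'\in E$, and hence $A_n(x,L)\subset\Phi_n(E)$. On $N(E)$ we have $|b-b(x)|\le2$. Thus \eqref{cover} gives
\[
\nu(A_n(x,L))\lesssim e^{-\beta n}G(n)\,\nu(N(E)).
\]
It remains to see that $\nu(N(E))\lesssim w(x)$. Under (U), this follows from \eqref{top} and local doubling. If $\nu$ is doubling, it follows from \eqref{Wcond}, because $N(E)\subset B_\e(x,(L+e^\e)\sigma(x))$ by \eqref{incl1}.
\end{proof}

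\begin{proof}[Proof of Theorem \ref{A}(a)]
Necessity follows from Propositions \ref{nec}, \ref{GHnec} and \ref{U}. Conversely, assume \GH\ and $\beta>h$. Then (U) holds and $\sum_n e^{-\beta n}G(n)<\infty$. By \eqref{top},
\[
B_\e(x,5\sigma(x))\subset B(x,D_5)\cup\bigcup_{n\ge0}A_n(x,5).
\]
Lemma \ref{layer} and local doubling give
\[
\nu\big(B_\e(x,5\sigma(x))\big)\lesssim\Big(1+\sum_ne^{-\beta n}G(n)\Big)w(x).
\]
By Lemma \ref{W}, $\nu$ is doubling, with the stated dependence of the constant.
\end{proof}

\section{The Poincar\'e inequality}

We use without comment that $\int_B|u-u_B|\,d\nu\le2\int_B|u-a|\,d\nu$ for every constant $a$. The next proof is a version of the standard argument with Whitney chains and their shadows; compare \cite[Section 6]{BBS}.

\begin{prop}\label{PIsuff}
Suppose that \textup{(U)} holds, that $\nu$ is doubling, and that $(X,\mu)$ supports a $p$-Poincar\'e inequality with dilation $\lambda_1$ for radii at most $R_1$. Then $(X_\e,\nu)$ and $(\bar X_\e,\nu)$ support a weak $p$-Poincar\'e inequality.
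\end{prop}

\begin{proof}
It suffices to treat $X_\e$. Let $g$ be an upper gradient of $u$ in $X_\e$, and let $B=B_\e(x,r)$. Put $c=\min\{1/(8\lambda_1),\ \e R_1/2\}$.

\emph{Case 1: $r\le c\sigma(x)$.} The $d$-ball $B'=B(x,2r/\rho(x))$ has radius at most $R_1$. By \eqref{incl2},
\[
B\subset B'\subset\lambda_1B'\subset B_\e(x,4\lambda_1r)\subset B(x,1/\e).
\]
The first four sets have comparable $\nu$-measure. On the last, $\rho$ and $e^{-\beta b}$ are comparable to their values at $x$. The local inequality on $B'$, with upper gradient $\rho g$, therefore gives \eqref{PI} on $B$ with dilation $4\lambda_1$.

\emph{Case 2: $r>c\sigma(x)$.} Let $s=\min\{(1+1/c)r,\sigma^*\}$, so that $\sigma\le s$ on $B$. For each $y\in B$ choose an ancestor $y'$ with $\sigma(y')=s$. Either $y'=x'=o$, or $s\ge r$ and $d_\e(x',y')\le3s$. So $|x'y'|\le D$.

Let $\gamma_y$ be a geodesic from $y$ to $y'$ followed by a geodesic from $y'$ to $x'$. Then
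\begin{equation}\label{john}
d_\e(y,q)\lesssim\sigma(q)\lesssim r\qquad(q\in\gamma_y).
\end{equation}
Indeed, $d_\e(y,q)\le\sigma(q)\le s$ on the first piece, while $\sigma(q)\asymp s$ and $d_\e(y,q)\le e^{\e D}s$ on the second.

Let $\tau=R_1/3$ and let $V$ be a maximal $\tau$-separated subset of $(X,d)$. The balls $B_v=B(v,\tau)$ cover $X$, and the balls $B_v^*=B(v,3\lambda_1\tau)$ have bounded overlap. Let $V'$ be the set of $v\in V$ such that $B_v$ meets $\gamma_y$ for some $y\in B$. By \eqref{john} and \eqref{incl1}, there are constants $L$ and $\Lambda$ such that, whenever $B_v$ meets $\gamma_y$,
\begin{equation}\label{shadow}
y\in B_\e(v,L\sigma(v)),\qquad\rho\lesssim r\text{ on }B_v^*,\qquad B_v^*\subset\Lambda B .
\end{equation}

For $v\in V'$ put $u_v=\fint_{B_v}u\,d\mu$ and $\Gamma_v=r(\fint_{B_v^*}g^p\,d\nu)^{1/p}$. The ball $B(v,3\tau)$ contains every $B_{v'}$ that meets $B_v$. The local inequality on this ball, with upper gradient $\rho g$, and local doubling give
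\[
\fint_{B_v}|u-u_v|\,d\nu\lesssim\Gamma_v,\qquad|u_v-u_{v'}|\lesssim\Gamma_v\quad\text{if }B_v\cap B_{v'}\ne\emptyset .
\]
Fix $v_0$ with $x'\in B_{v_0}$, and let $y\in B$. Since $\gamma_y$ is connected, there are distinct $v_0,v_1,\dots,v_k$ such that each $B_{v_i}$ meets $\gamma_y$, consecutive balls intersect, and $y\in B_{v_k}$. By \eqref{shadow},
\[
|u(y)-u_{v_0}|\le\sum_{v\in V'}\mathbf 1_{B_v}(y)\,|u(y)-u_v|+C\sum_{v\in V'}\Gamma_v\,\mathbf 1_{B_\e(v,L\sigma(v))}(y).
\]
Integrate over $B$. By \eqref{Wcond} and local doubling, $\nu(B_\e(v,L\sigma(v)))\lesssim\nu(B_v^*)$. H\"older's inequality and bounded overlap then give
\begin{align*}
\int_B|u-u_{v_0}|\,d\nu\lesssim\sum_{v\in V'}\Gamma_v\,\nu(B_v^*)
&\le r\Big(\sum_{v\in V'}\nu(B_v^*)\Big)^{1-1/p}\Big(\sum_{v\in V'}\int_{B_v^*}g^p\,d\nu\Big)^{1/p}\\
&\lesssim r\,\nu(\Lambda B)\Big(\fint_{\Lambda B}g^p\,d\nu\Big)^{1/p}.
\end{align*}
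Since $\nu$ is doubling, the two cases give \eqref{PI} with $\lambda=\max\{4\lambda_1,\Lambda\}$.
\end{proof}

For the converse statements we use two facts about test functions.

First, let $u$ be $A$-Lipschitz with compact support in $(X,d)$, and locally constant outside a closed set $F$. Then $A\mathbf 1_F/\rho$ is an upper gradient of $u$ in $X_\e$. After extending both functions by zero, the same holds in $\bar X_\e$. This is because the pointwise Lipschitz constant of a locally Lipschitz function is an upper gradient.

Second, if $u=1$ on $E_1\subset B$ and $u=0$ on $E_0\subset B$, then
\begin{equation}\label{twosets}
\int_B|u-u_B|\,d\nu\ge\min\{\nu(E_0),\nu(E_1)\}.
\end{equation}

It is known that Sobolev--Poincar\'e inequalities with a gain in the exponent imply doubling, by iterating an estimate for bump functions; see \cite{AH}. We have no gain in the exponent. But we start at a scale where doubling is already known, so finitely many steps suffice.

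\begin{prop}\label{PInec}
If $(X_\e,\nu)$ or $(\bar X_\e,\nu)$ supports a weak $p$-Poincar\'e inequality, then $\nu$ is doubling and $(X,\mu)$ supports a uniformly local $p$-Poincar\'e inequality.
\end{prop}

\begin{proof}
Let $\lambda>1$ be the dilation and fix $x\in X$. Put $s_0=1-e^{-\e}$, and define $\tau>0$ by $e^{4\e\tau}-1=s_0$. By \eqref{incl1},
\[
B(x,4\tau)\subset B_\e(x,s_0\sigma(x))\subset B(x,1).
\]
Let $W(s)=\nu(B_\e(x,s\sigma(x)))/w(x)$, so that $W(s_0)\le1$.

Choose $y$ with $|xy|=3\tau$, and let $u=\min\{1,(2-d(x,\cdot)/\tau)_+\}$. This function is $1$ on $B(x,\tau)$ and $0$ on $B(y,\tau)$, and both balls have measure $\asymp w(x)$. It has the upper gradient $\mathbf 1_{B(x,1)}/(\tau\rho)$. For $s\ge s_0$, apply \eqref{PI} and \eqref{twosets} on $B_\e(x,s\sigma(x))$. We get $W(s)^{-1}\lesssim s\,W(\lambda s)^{-1/p}$, that is,
\[
W(\lambda s)\le Cs^pW(s)^p\qquad(s\ge s_0).
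\]
Since $\lambda>1$, finitely many iterations bound $W(5)$ independently of $x$. By Lemma \ref{W}, $\nu$ is doubling.

Next let $u$ be integrable on $d$-balls, with upper gradient $g$ in $X$. Let $K=\bar B(x,1/\e)$. Put $\tilde u=u$ and $\tilde g=g/\rho$ on $K$, and put $\tilde u=0$ and $\tilde g=\infty$ elsewhere. A nonconstant rectifiable curve that meets the open complement of $K$ has positive length there. So $\tilde g$ is an upper gradient of $\tilde u$ in both $X_\e$ and $\bar X_\e$.

For $0<t\le1/(4\lambda\e)$ and $r=2t\rho(x)$, \eqref{incl2} gives
\[
B(x,t)\subset B_\e(x,r)\subset B_\e(x,\lambda r)\subset B(x,4\lambda t)\subset K.
\]
The four balls have comparable measure, and $\rho$ and $e^{-\beta b}$ are comparable on $K$ to their values at $x$. So \eqref{PI} for $\tilde u$ on $B_\e(x,r)$ gives the $p$-Poincar\'e inequality for $\mu$ on $B(x,t)$, with dilation $4\lambda$.
\end{proof}

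\begin{proof}[Proof of Theorems \ref{A}(b) and \ref{B}(a)]
Sufficiency in Theorem \ref{A}(b) follows from Theorem \ref{A}(a) and Propositions \ref{U} and \ref{PIsuff}. Necessity follows from Proposition \ref{PInec} and Theorem \ref{A}(a). Theorem \ref{B}(a) follows from Propositions \ref{PInec} and \ref{nec}.
\end{proof}

\section{The Poincar\'e inequality forces hyperbolicity}

When $\beta>h+\e p$, cutting a function off at large values of $b$ costs little $p$-energy. The Poincar\'e inequality must then connect points without using that region. This is in the spirit of Korte's derivation of annular quasiconvexity from the Poincar\'e inequality \cite{Kor}.

\begin{proof}[Proof of Theorem \ref{B}(b)]
By Proposition \ref{PInec}, $\nu$ is doubling. Assume first that $\beta>h+\e p$. By Proposition \ref{U} it suffices to prove (U).

Let $b(x)=b(y)$ and $d_\e(x,y)\le3\sigma(x)$. Put $L=3+e^\e$ and $B=B_\e(x,L\sigma(x))$. By \eqref{incl1}, $B$ contains $B(x,1)$ and $B(y,1)$. Applying \eqref{Wcond} at $x$ and at $y$, we get
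\[
w(x)\asymp w(y)\asymp\nu(B)\asymp\nu(\lambda B).
\]

Let $n,J\ge1$ be integers, and suppose that $|xy|\ge J+2$. Each point lies in at most two of the annuli $T_k=\{k\le d(x,\cdot)\le k+1\}$. So there is $k\in\{1,\dots,J\}$ with $\nu(T_k\cap\lambda B)\le2\nu(\lambda B)/J$. Define
\[
u(z)=\min\big\{1,\ (k+1-|xz|)_+,\ (n+1+b(x)-b(z))_+\big\}.
\]
This function is $1$-Lipschitz with compact support in $(X,d)$. It equals $1$ on $B(x,1)$ and $0$ on $B(y,1)$. It is locally constant outside the closed set
\[
F=\big(T_k\cap\{b\le b(x)+n+1\}\big)\cup\{n\le b-b(x)\le n+1\}.
\]
On $F$ we have $1/\rho\le e^{\e(n+1)}/\rho(x)$. Moreover $F\cap\lambda B\subset(T_k\cap\lambda B)\cup A_n(x,\lambda L)$. By \eqref{twosets}, the Poincar\'e inequality on $B$, and Lemma \ref{layer},
\begin{equation}\label{key}
1\le C e^{\e pn}\,\frac{\nu(F\cap\lambda B)}{\nu(\lambda B)}\le C'\Big(\frac{e^{\e pn}}J+e^{-(\beta-\e p)n}G(n)\Big),
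\end{equation}
where $C'$ is independent of $x,y,n,J$.

Since $\beta-\e p>h$, we can fix $n$ with $C'e^{-(\beta-\e p)n}G(n)<\frac12$. Then fix $J>2C'e^{\e pn}$. With these choices \eqref{key} is impossible. So $|xy|<J+2$, which proves (U).

Now let $p>1$ and $\beta=h+\e p$. The space $(\bar X_\e,\nu)$ is complete, doubling, and supports a weak $p$-Poincar\'e inequality. The Keith--Zhong theorem \cite[Theorem 1.0.1]{KZ} (see also \cite[Chapter 12]{HKST}) states that such a space supports a weak $q$-Poincar\'e inequality for some $1\le q<p$. Since $\beta>h+\e q$, the first part applies with $q$ in place of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(c)]
Glue two copies of $[0,\infty)$ together at the points $k^2$, $k=0,1,2,\dots$. Give the resulting graph $X$ its path metric and its length measure $\mu$. Let $b$ be the coordinate, which is the distance from $0$. Then $\mu(B(x,r))\asymp r$ and $\mu(S_n(x))\le8$. With the first inequality in \eqref{lowerG}, this gives $h=0$. The graph contains isometrically embedded circles of unbounded length, so it is not hyperbolic.

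In $X_\e$, the function $\sigma$ maps each copy isometrically onto $(0,1/\e]$. On each copy, $d\nu=(\e\sigma)^{a-1}d\sigma$ with $a=\beta/\e$. The parameters to be considered are $0<a<p$ and $a=p=1$. For these, $|\sigma|^{a-1}$ is a Muckenhoupt $A_p$ weight on $\R$. So it is doubling, and for all intervals $I\subset(0,\infty)$ and all $f\ge0$,
\begin{equation}\label{Ap}
\int_If\,d\sigma\lesssim|I|\left(\frac{\int_If^p\sigma^{a-1}d\sigma}{\int_I\sigma^{a-1}d\sigma}\right)^{1/p}.
\end{equation}

Let $B=B_\e(x,r)$ and $I=(\sigma(x)-r,\sigma(x)+r)\cap(0,1/\e]$. The ball $B$ contains one copy of $I$ and lies in the union of the two copies. So $\nu(B)\asymp\int_I\sigma^{a-1}d\sigma$, and $\nu$ is doubling.

Any two points of $B$ are joined by an injective arc in $B$. Hence, if $g$ is an upper gradient of $u$, the oscillation of $u$ on $B$ is at most the integral of $g$ over $B$ with respect to $d_\e$-length. Apply \eqref{Ap} to $g\mathbf 1_B$ on each copy. This bounds the oscillation by $Cr(\fint_Bg^p\,d\nu)^{1/p}$. Since $\nu$ is doubling, a weak $p$-Poincar\'e inequality follows on $X_\e$ and on $\bar X_\e$.
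\end{proof}

\section{The value of the threshold}

\begin{proof}[Proof of Theorem \ref{D}]
(a) We have $S_n(x)\subset B(x,n+2)$. Iterating Lemma \ref{growth} gives $\mu(B(x,t))\le C(R_0,C_\mu)e^{\beta_1t}m(x)$ for all $t>0$. All claims follow.

(b) Since $m\asymp1$, the first inequality in \eqref{lowerG} gives $h\ge0$. Fix $x$ and $n$. For each integer $0\le i<n$ with $b(x)-i\ge\inf b$, fix an ancestor $x_i$ of $x$ with $|xx_i|=i$.

Let $y\in B(x,n)$ and $l=(x|y)_b$. Put $i=\lfloor b(x)-l\rfloor$ and $j=\lfloor b(y)-l\rfloor$. Both lie in $[0,n)$. Let $y'$ be an ancestor of $y$ with $|yy'|=j$. The points $x_i$ and $y'$ have ancestors at height $l$ within distance less than $1$. These are ancestors of $x$ and $y$, so they are within $4\delta$ of each other by \eqref{merge}. Thus $|x_iy'|<4\delta+2$, and
\[
B(x,n)\subset\bigcup_i\bigcup_{j<n}\Phi_j\big(B(x_i,4\delta+2)\big).
\]
By \eqref{cover}, $\mu(B(x,n))\lesssim n\sum_{j<n}G(j)$. Since $h\ge0$, this gives $H\le h$.
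\end{proof}

\begin{exa}[Manifolds without a group action]
Let $X$ be a complete simply connected $k$-manifold with sectional curvature at most $-1$ and $\mathrm{Ric}\ge-(k-1)a^2$, and let $\mu$ be its volume. Volume comparison gives local doubling, $m\asymp1$, and $k-1\le H\le(k-1)a$. Buser's inequality \cite{Bus} gives a uniformly local $1$-Poincar\'e inequality. For distance and Busemann functions on CAT$(-1)$ spaces, the Gehring--Hayman condition holds with $\e=1$ \cite[Theorem 1.10]{But0}. So $(X_1,\mu_\beta)$ is doubling if and only if it supports a weak $1$-Poincar\'e inequality, if and only if $\beta>H$. This extends \cite[Theorem 1.4]{But}, where cocompactness gives $H=h_X$.
\end{exa}

\begin{exa}[The volume entropy is not the threshold]\label{tree}
For each $k\ge1$, join the point $4^k$ of the ray $[0,\infty)$ by an edge to the root of a complete binary tree of depth $k$. All edges have length $1$. Let $\mu$ be length and $b=d(\cdot,0)$. This tree is not roughly starlike. Like every tree, it satisfies \GH\ for all $\e$.

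We have $\mu(B(0,t))\lesssim t$, so $h_X=0$ and $\mu_\beta$ is finite for all $\beta>0$. On the other hand, all degrees are at most $3$ and the binary trees are arbitrarily deep, so $H=\log2$. Hence $\mu_\beta$ is doubling exactly when $\beta>\log2$.
\end{exa}

\begin{exa}[A lower bound for universal thresholds]\label{line}
Let $X=\R$, $b(t)=t$ and $d\mu=e^{ct}dt$ with $c>0$. We can take $C_\mu=2\cosh(cR_0)$. Then $h=c>R_0^{-1}\log(C_\mu-1)$. Letting $c\to\infty$ shows that the coefficient $12/5$ in Theorem \ref{D} cannot be replaced by any number below $1$.
\end{exa}

\begin{exa}[The role of $\lambda>1$]
Let $X=[0,\infty)$, $b(t)=t$, $d\mu=(t+2)^{-2}dt$, $\e=1$ and $\beta=0$. Here $h=0$, so $\nu$ is not doubling. The space $X_1$ is the interval $(0,1]$, and $\nu$ has a decreasing integrable density on it. For each interval $I\subset(0,1]$,
\[
\int_I|u-u_I|\,d\nu\le2\int_Ig(s)\,\nu\big(I\cap(s,1]\big)\,ds\le2|I|\int_Ig\,d\nu .
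\]
So \eqref{PI} holds with $p=\lambda=1$. Thus, when doubling is not assumed, the condition $\lambda>1$ cannot be dropped from Theorems \ref{A}(b) and \ref{B}(a).
\end{exa}

\end{document}
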